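\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{S^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf The range of validity of the volume formula\\ for mean width bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jenkinson and Werner computed the volume derivative of the mean width bodies of a $C^2_+$ convex body with a continuous positive weight. We give a necessary and sufficient condition for their formula, for an arbitrary convex body and with an arbitrary measure in place of the weight. Without any hypothesis the formula is false in every dimension.

The bodies for which it holds with every weight are characterized by a single affine invariant inequality, and they include all real analytic bodies. It holds for every convex body if the weight satisfies a reverse H\"older inequality with exponent $2$ on ellipsoids. Under mild integrability assumptions the same inequality on balls is necessary.
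\end{abstract}

\section{Introduction.}

Many curvature integrals can be read off from the rate at which volume changes along a natural deformation of a convex body. The floating body \cite{SW} and the illumination body \cite{W} yield the affine surface area in this way, for every convex body. Jenkinson and Werner \cite{JW} attached to a convex body $K$ in $\R^n$ and a weight $f$ on its polar the {\em mean width bodies} $K_f[t]$, whose definition we recall in Section 2. Their main theorem says that if $K$ is $C^2_+$ and $f$ is continuous and strictly positive, then\footnote{In the arXiv version of \cite{JW} the exponent of $f$ is missing from the statement, but appears in the proof.}
\begin{equation}\label{JW}
\lim_{t\to0}\frac{|K_f[t]|-|K|}{k_n\,t^{\frac2{n+1}}}
=\int_{\partial K}\frac{\ip z{N_K(z)}^2\,d\mu_K(z)}{f(y(z))^{\frac2{n+1}}\,\kappa_K(z)^{\frac1{n+1}}},
\end{equation}
where $y(z)=N_K(z)/\ip z{N_K(z)}$ and $k_n=\frac12\big(\frac{n(n+1)|B_2^n|}{2|B_2^{n-1}|}\big)^{2/(n+1)}$. Weights built from the curvature then give the $L_p$-affine surface areas and the relative entropies of cone measures studied in \cite{PW}. Outside the class $C^2_+$ such weights may vanish, blow up or be discontinuous. So one wants to drop the hypotheses on $K$ and on $f$ together.

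The closest results are those of Meyer and Werner \cite{MW} on polars of floating bodies, which correspond to $f=1$, and their weighted and non-Euclidean extensions by Besau and Werner \cite{BW}. They assume smoothness. Schneider \cite{Sch2} studied the construction for general measures on the sphere, under the name separation bodies. The arXiv version of his paper records, without proof, an observation of Mordhorst that amounts to (\ref{JW}) for general $K$ and $f(\xi)=\|\xi\|^{-(n+1)}$. Illumination bodies of general convex bodies with continuous weights are treated in \cite{ABW}.

We show that (\ref{JW}) does not hold for all $K$ and $f$, and we determine when it does. Theorem \ref{main} is a necessary and sufficient condition on the pair. Theorem \ref{bodies} characterizes the bodies that admit every weight. Theorem \ref{weights} concerns the weights that admit every body. Its necessary condition and its sufficient condition agree in the plane. For $n\ge3$ they differ in the shape of the test sets, and we do not close this gap.

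The main tool is a covering lemma for two nested convex bodies. It starts from a packing of Macbeath regions, as in \cite{ELR,BL}. A known obstacle is that one cap may meet many small regions (see \cite{AAFM}, where volume products of caps and polar caps are also used). We observe that the offending regions have small total volume and can be discarded. Our conditions are modelled on the testing conditions of Sawyer \cite{Saw} and on the reverse H\"older classes, see \cite{CN}.

\subsection{Notation}
Throughout, $n\ge2$, $\alpha=\frac2{n+1}$, and $K$ is a convex body in $\R^n$ with $0$ in its interior. We write $|\cdot|$ for volume, $B_2^n$ for the unit ball, $\omega$ for surface measure on $\Sp$, and $[x,K]$ for the convex hull of $x$ and $K$. As usual, $K^\circ$, $h_K$, $\mu_K$, $N_K$ and $\kappa_K$ are the polar body, the support function, the surface measure on $\partial K$, the outer normal and the generalized Gauss curvature. The surface area measure $S=S_K$ is the image of $\mu_K$ under $N_K$.

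We use the following facts, see \cite{Hug,Sch1}. At $\omega$-almost every $u$, $h_K$ has a second order Taylor expansion. If $f_K(u)$ is the determinant of its Hessian on $u^\perp$, then $S^+=f_K\,\omega$ is the absolutely continuous part of $S$. It is the image of the restriction of $\mu_K$ to $\{\kappa_K>0\}$, and $f_K\circ N_K=1/\kappa_K$ a.e.\ on that set. Thus $S=S^+$ if and only if $\kappa_K>0$ a.e. The classical inequalities that we quote by name are in \cite{Sch1}.

\section{Mean width bodies.}

For $f\ge0$ on $K^\circ$, the mean width bodies are $K_f[t]=\{x:w_f(x)\le t\}$, where
$$
w_f(x)=\frac2{\omega(\Sp)}\int_{K^\circ\setminus[x,K]^\circ}f(\xi)\,d\xi .
$$
Since (\ref{JW}) involves only the boundary values of $f$, these have to be attained in some sense. We call a Borel function $f\ge0$ a {\em weight} if it is integrable over $\partial K^\circ$ and $f(ry)=(1+o(1))f(y)$ as $r\uparrow1$, uniformly in $y\in\partial K^\circ$. Continuous positive functions are weights. So is the homogeneous extension, of any degree, of any nonnegative integrable function on $\partial K^\circ$.

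It is convenient to work on the sphere. For $x\in\R^n$ and $u\in\Sp$ put
$$
\ell_x(u)=\big(\ip xu-h_K(u)\big)_+,\qquad A(x)=\{u:\ell_x(u)>0\}.
$$
The set $A(x)$ is open and spherically convex. Given a finite Borel measure $\varphi$ on $\Sp$, let
$$
v(x)=|[x,K]\setminus K|=\frac1n\int\ell_x\,dS,\qquad w(x)=\int\ell_x\,d\varphi,\qquad K[t]=\{w\le t\}.
$$
The sets $K[t]$ are closed and convex. Up to normalization they are the separation bodies of \cite{Sch2}, and for $\varphi=S/n$ they are the illumination bodies.

\begin{lemma}\label{reduce}
Let $f$ be a weight and let $\varphi=g\,\omega$ with
$$g(u)=\frac{2\,f(u/h_K(u))}{\omega(\Sp)\,h_K(u)^{n+1}}.$$
Then $t^{-\alpha}|K_f[t]\setminus K|$ and $t^{-\alpha}|K[t]\setminus K|$ have the same upper and lower limits as $t\to0$.
\end{lemma}

\begin{proof}
The substitution $\xi=u/r$ gives
$$w_f(x)=\frac2{\omega(\Sp)}\int_{\Sp}\int_{h_K(u)}^{h_K(u)+\ell_x(u)}f(u/r)\,r^{-n-1}\,dr\,d\omega(u).$$
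So for $0<\eps<1$ there is $\lambda>1$ with $(1-\eps)w\le w_f\le(1+\eps)w$ on $\lambda K$. Both functions are nondecreasing on rays from $0$. If $w>0$ outside $K$, then $w$ has a positive minimum on $\partial(\lambda K)$, and $K[\frac t{1+\eps}]\subset K_f[t]\subset K[\frac t{1-\eps}]$ for small $t$. If $w(x)=0$ for some $x\notin K$, both functions vanish on $[x,K]\cap\lambda K$ and both quotients tend to $\infty$.
\end{proof}

For general $\varphi$, let $g$ be the density of its absolutely continuous part, and put
$$
I(U)=\int_Uf_K^{\frac1{n+1}}g^{-\alpha}\,dS^+,\qquad I=I(\Sp)\in[0,\infty],\qquad c_n=\frac12\Big(\frac{n+1}{|B_2^{n-1}|}\Big)^\alpha .
$$
The formula that we study is
\begin{equation}\label{F}
\lim_{t\to0}\,t^{-\alpha}\,|K[t]\setminus K|=c_nI .
\end{equation}
If $\kappa_K>0$ a.e.\ and $\varphi$ is as in Lemma \ref{reduce}, then (\ref{F}) is equivalent to (\ref{JW}).

We call points $x_i\notin K$ {\em independent} if the sets $A(x_i)$ are pairwise disjoint, that is, if each segment joining two of them meets $K$. For $y\in[x,K]\setminus K$ we have $\emptyset\ne A(y)\subset A(x)$. Hence independent points have disjoint caps $[x_i,K]\setminus K$.

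\section{The volume formula and relative entropies}

Our criterion has the form of an absolute continuity condition.

\begin{theorem}\label{main}
Let $K$ be any convex body and $\varphi$ any finite Borel measure on $\Sp$. If $I=\infty$, then (\ref{F}) holds. Moreover, the following are equivalent.

\noindent(i) $I<\infty$ and (\ref{F}) holds.

\noindent(ii) For every $\eps>0$ there is $\delta>0$ such that
$$\sum_iv(x_i)\le\eps\,\max_iw(x_i)^\alpha$$
for all finite independent families with $\sum_iS^+(A(x_i))<\delta$ and $\max_iw(x_i)<\delta$.
\end{theorem}

\noindent{\bf Remark.} Condition (ii) passes from $\varphi$ to every finite measure $\varphi'\ge c\varphi$, $c>0$. Hence so does (i). For instance, Werner's theorem \cite{W} is (i) for $\varphi=S/n$, and it follows that (\ref{F}) holds for every $K$ and every $\varphi\ge cS$.

\begin{corollary}\label{test}
If $I<\infty$ and $v(x)\le C\,w(x)^\alpha I(A(x))$ for all $x$ in a neighborhood of $K$, then (\ref{F}) holds.
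\end{corollary}

\begin{proof}
The hypothesis and convexity give $w>0$ outside $K$, so all points with small $w$ lie in the neighborhood. Sum over an independent family. As $I(\cdot)$ is finite and absolutely continuous with respect to $S^+$, we get (ii).
\end{proof}

To describe the bodies that admit every weight, put
$$
J(x)=\int_{\partial K}\ip{x-z}{N_K(z)}_+^{\frac2{n+3}}\,\kappa_K(z)^{\frac1{n+3}}\,d\mu_K(z)=\int\ell_x^{\frac2{n+3}}f_K^{\frac{n+2}{n+3}}\,d\omega .
$$
This is the $L_p$-affine surface area, with $p=\frac n{n+2}$ and center $x$, of the part of $\partial K$ visible from $x$. The quotient $v^{n+1}/J^{n+3}$ is affine invariant.

\begin{theorem}\label{bodies}
A convex body $K$ satisfies (\ref{F}) for every finite Borel measure $\varphi$ if and only if there is a constant $C$ such that
\begin{equation}\label{T}
|[x,K]\setminus K|^{\,n+1}\le C\,J(x)^{n+3}\quad\text{for all $x$ in a neighborhood of $K$.}
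\end{equation}
In that case $\kappa_K>0$ a.e., and (\ref{JW}) holds for every weight $f$. If (\ref{T}) fails, there is $\varphi=g\,\omega$ with $I<\infty$ and $\limsup_{t\to0}t^{-\alpha}|K[t]\setminus K|=\infty$.
\end{theorem}

We say that $K$ has {\em finite type} if, for some integer $m\ge2$ and some $c>0$, $\partial K$ is $C^m$ and $\ip{z-z'}{N_K(z)}\ge c\|z-z'\|^m$ for all $z,z'\in\partial K$. The case $m=2$ is the class $C^2_+$. A body with real analytic boundary is strictly convex, so it has finite type by the \L ojasiewicz inequality.

\begin{proposition}\label{examples}
(i) Every convex body of finite type satisfies (\ref{T}).

\noindent(ii) In every dimension there is a convex body with $\kappa_K>0$ a.e.\ that violates (\ref{T}). For this body (\ref{JW}) fails for some weight.
\end{proposition}

Next we fix $g$ and let $K$ vary. Extend $g$ to $\R^n\setminus\{0\}$, homogeneous of degree $0$. For an ellipsoid $E$, let $\frac12E$ be the concentric ellipsoid of half the size. Consider the reverse H\"older inequality
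\begin{equation}\label{RH}
|E|\int_{\frac12E}g^2\le C\Big(\int_Eg\Big)^2 .
\end{equation}
We say that it holds {\em on small ellipsoids} if it holds, with one constant $C$, whenever $E$ has its center on $\Sp$ and diameter at most some fixed $\rho_0>0$. The same convention applies to balls.

\begin{theorem}\label{weights}
Let $g\ge0$ be integrable on $\Sp$ and let $\varphi=g\,\omega$.

\noindent(i) Suppose that (\ref{RH}) holds on small ellipsoids, and let $K$ be any convex body. If $\kappa_K>0$ a.e., then (\ref{F}) holds. Otherwise $t^{-\alpha}|K[t]\setminus K|\to\infty$.

\noindent(ii) Suppose that $g^2$ and $g^{-\alpha}$ are integrable and that (\ref{F}) holds for all $K$ with $\kappa_K>0$ a.e. Then (\ref{RH}) holds on small balls. If $n=2$, it holds on small ellipses.
\end{theorem}

If $\kappa_K$ vanishes on a set of positive measure, the integral in (\ref{JW}) is infinite. So (i) gives (\ref{JW}) in both cases. Condition (\ref{RH}) is unaffected by measurable factors between two positive constants. It therefore covers the weights of \cite{JW}, and it allows zeros and poles such as $|\ip ue|^\beta$ with $\beta>-\frac12$.

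Finally, we recover relative entropies for bodies whose curvature may vanish. Let $K$ have finite type. As in \cite{JW,PW}, the cone measures of $K^\circ$ and $K$ correspond to the probability measures $P_K$ and $Q_K$ on $\partial K$ with densities
$$p_K=\frac{\kappa_K}{n|K^\circ|\ip z{N_K}^n},\qquad q_K=\frac{\ip z{N_K}}{n|K|},$$
and $D_{KL}(P_K\|Q_K)=\int p_K\log(p_K/q_K)\,d\mu_K$.

\begin{corollary}
Let $K$ have finite type and let $G=q_K+p_K\log(p_K/q_K)$. Let $f$ be homogeneous of degree $0$ with $f(y(z))=\ip z{N_K}^{n+1}\kappa_K^{-1/2}G^{-(n+1)/2}$ a.e. Then
$$\lim_{t\to0}\frac{|K_f[t]|-|K|}{k_n\,t^\alpha}=1+D_{KL}(P_K\|Q_K).$$
With $G=p_K+q_K\log(q_K/p_K)$ the limit is $1+D_{KL}(Q_K\|P_K)$.
\end{corollary}

\begin{proof}
In both cases $G\ge q_K/2$. As $d\omega=\kappa_K\,d\mu_K$, it follows that $f$ is integrable. The integrand in (\ref{JW}) equals $G$. Apply Proposition \ref{examples}(i) and Theorem \ref{bodies}.
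\end{proof}

\section{Proof of Theorem \ref{main}}

For an interior point $y$ of a closed convex set $P$, let $M(y)=(P-y)\cap(y-P)$ be its Macbeath region, translated to the origin. If $0<\theta<1$ and $y'\in y+\theta M(y)$, then
\begin{equation}\label{mac}
(1-\theta)M(y)\subset M(y')\subset(1+\theta)M(y).
\end{equation}
The first inclusion holds because $y'+(1-\theta)M(y)\subset P$. For the second, write $y=(y'+\theta y'')/(1+\theta)$ with $y''\in P$.

\begin{lemma}\label{cover}
Let $K\subset P$ be convex bodies with $rB_2^n\subset P\subset RB_2^n$. Let $\Delta=h_P-h_K$ and $0<\eta<1$. There are at most countably many points $x_i\in P\setminus K$ and disjoint Borel sets $U_i\subset A(x_i)$ such that, with $b_i=\int_{U_i}\Delta\,dS$,
\begin{itemize}
\item[(a)] $\int_{\Sp\setminus\bigcup U_i}\Delta\,dS\le\eta\,|P\setminus K|$;
\item[(b)] the points $x_i$ split into at most $N$ independent families;
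\item[(c)] $b_i\le C_1v(x_i)$;
\item[(d)] $\Delta(u)\le C_1\frac Rr\,\Delta(u')$ for $u\in U_i$ and $u'\in A(x_i)$;
\item[(e)] $b_i\,\omega(A(x_i))\le C_1(\max_{\Sp}\Delta)^n$.
\end{itemize}
Here $C_1$ depends only on $n$, and $N$ only on $n$ and $\eta$.
\end{lemma}

\begin{proof}
In this proof $C$ denotes constants depending only on $n$. For $u$ in $\Omega=\{u\in\Sp:\Delta(u)>0\}$ let
$$E_u=\{y\in P:\ip yu\ge h_K(u)\},\qquad D_u=E_u-E_u,$$
so that $h_{D_u}(u)=\Delta(u)$. If $y\in E_u$, the homothety with ratio $\frac12$ about a point of $P$ maximizing $\ip\cdot u$ maps $y+M(y)$ into $E_u$. Hence
\begin{equation}\label{incap}
M(y)\subset D_u\qquad\text{for }y\in E_u .
\end{equation}
Let $x_u$ be the centroid of $E_u$ and $M_u=M(x_u)$. Since $x_u-E_u\subset n(E_u-x_u)$, we have $D_u\subset(n+1)(E_u-x_u)$. Therefore $D_u\subset(n+1)M_u$ and $\ell_{x_u}(u)\ge\Delta(u)/(n+1)$.

Put $L=2(n+1)$, $\theta=1/(3L)$ and $Q_u=x_u+\theta\operatorname{int}M_u$. Then $Q_u\subset\operatorname{int}E_u\subset P\setminus K$. Choose a maximal disjoint subfamily $(Q_j)$ of these open sets, and write $x_j$, $M_j$ accordingly. The open sets $\{u\in\Omega:Q_u\cap Q_j\ne\emptyset\}$ cover $\Omega$. Choose Borel subsets $U_j$ of them that partition $\Omega$. For $u\in U_j$, (\ref{mac}) gives $\frac12M_u\subset M_j\subset2M_u$, and so $x_j-x_u\in3\theta M_u\subset3\theta D_u$. Consequently
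\begin{equation}\label{cell}
\ell_{x_j}(u)\ge\Delta(u)/L,\qquad E_u-x_j\subset D_u\subset LM_j\qquad(u\in U_j).
\end{equation}
This gives $U_j\subset A(x_j)$ and (c).

If $u\in U_j$ and $u'\in A(x_j)$, then $D_u\subset LM_j\subset LD_{u'}$ by (\ref{incap}). The cap $E_u$ contains a homothetic copy of $P$ with ratio $\Delta(u)/(2R)$, so $D_u\supset\frac rR\Delta(u)B_2^n$. Comparing support functions at $u'$ gives (d).

By (\ref{cell}), every boundary point of $K$ with a normal in $U_j$ belongs to $K'=K\cap(x_j+2LM_j)$. Thus $S\le S_{K'}$ on $U_j$. Also $\Delta\le Lh_{M_j}$ on $U_j$. By the monotonicity of mixed volumes,
\begin{equation}\label{bj}
b_j\le L\int h_{M_j}\,dS_{K'}\le C|M_j|.
\end{equation}
On $A(x_j)$ we have $h_{M_j}\le\Delta$ by (\ref{incap}), so
$$\omega(A(x_j))\le(\max\Delta)^n\int h_{M_j}^{-n}\,d\omega=n(\max\Delta)^n|M_j^\circ| .$$
Now (e) follows from (\ref{bj}) and the Blaschke--Santal\'o inequality.

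It remains to discard some indices. Let $\Lambda>2L$ and $\tau=2L/\Lambda$. Call $j$ {\em bad} if $D_u\not\subset\Lambda M_j$ for some $u\in A(x_j)$. Let $j$ and $u$ be such a pair, and let $k$ be the index with $u\in U_k$. By (\ref{incap}) and (\ref{cell}),
$$Q_j\subset P_k:=P\cap(x_k+2LM_k).$$
If some $y\in Q_j$ belonged to $\tau x_k+(1-\tau)P_k$, we would have $\tau M_k\subset M(y)\subset2M_j$ and hence $D_u\subset LM_k\subset\Lambda M_j$, which is false. So $Q_j$ lies in $P_k\setminus(\tau x_k+(1-\tau)P_k)$, a set of volume at most $n\tau|P_k|\le C\tau|Q_k|$. As the $Q_j$ are disjoint,
$$\sum_{j\ \rm bad}b_j\le C\sum_{j\ \rm bad}|Q_j|\le C\tau\sum_k|Q_k|\le C\tau|P\setminus K| .$$
Choose $\Lambda$ so that $C\tau\le\eta$, and discard the bad indices. This gives (a).

Suppose that $i$ and $j$ remain and that $u\in A(x_i)\cap A(x_j)$. Then $M_j\subset D_u\subset\Lambda M_i$, likewise $M_i\subset\Lambda M_j$, and $x_j-x_i\in D_u\subset\Lambda M_i$. Thus $Q_j\subset x_i+2\Lambda M_i$ and $|Q_j|\ge(\theta/\Lambda)^n|M_i|$. For each $i$ there are therefore at most $(2\Lambda^2/\theta)^n$ such $j$. A greedy coloring gives (b).
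\end{proof}

Minkowski's first inequality reads $\int\Delta\,dS\ge n|K|\big((|P|/|K|)^{1/n}-1\big)$. It implies
\begin{equation}\label{mink}
|P\setminus K|\le\frac{|P|}{|K|}\int\Delta\,dS .
\end{equation}
Suppose that $|P|\le2|K|$ and take $\eta=\frac14$. By (a), (b) and (\ref{mink}), one of the $N$ independent families satisfies
\begin{equation}\label{class}
\sum_ib_i\ge\frac1{2N}\int\Delta\,dS .
\end{equation}
Together with (c) and (\ref{mink}), this proves the following.

\begin{corollary}\label{capbody}
If $K\subset P$ are convex bodies with $|P|\le2|K|$, there is a finite independent family in $P$ with $|P\setminus K|\le C_2\sum_iv(x_i)$, where $C_2$ depends only on $n$.
\end{corollary}

We turn to the pointwise limit. Call $u\in\Sp$ {\em regular} if $h_K$ has a second order expansion at $u$ with $f_K(u)>0$, and the total variation of $\varphi-g(u)\omega$ on the cap of radius $\rho$ about $u$ is $o(\rho^{n-1})$. Then $S^+$-almost every $u$ is regular. For regular $u$ put $z(u)=\nabla h_K(u)$ and
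$$\gamma(u)=c_nf_K(u)^{\frac1{n+1}}g(u)^{-\alpha}\in(0,\infty],\qquad d_t(u)=\sup\{d:z(u)+du\in K[t]\}.$$
Thus $c_nI=\int\gamma\,dS^+$. Let also $\Delta_t=h_{K[t]}-h_K$.

\begin{lemma}\label{point}
If $u$ is regular, then $t^{-\alpha}d_t(u)$ and $t^{-\alpha}\Delta_t(u)$ tend to $\gamma(u)$ as $t\to0$.
\end{lemma}

\begin{proof}
Let $H$ be the Hessian of $h_K$ at $u$, restricted to $u^\perp$. Write $t=\eps^{n+1}$ and $x=z(u)+\eps\xi+\eps^2\tau u$ with $\xi\in u^\perp$. Locally uniformly in $y\in u^\perp$,
$$\eps^{-2}\big(\ip x{u+\eps y}-h_K(u+\eps y)\big)\to\tau+\ip\xi y-\tfrac12\ip{Hy}y .$$
The maximum of the right side is $T=\tau+\frac12\ip{H^{-1}\xi}\xi$. Let $T>0$. As $A(x)$ is connected, it corresponds to a set of $y$ that stays bounded as $\eps\to0$. Hence
$$\frac{w(x)}t\to g(u)\int_{u^\perp}\big(T-\tfrac12\ip{Hy}y\big)_+dy=\Big(\frac T{\gamma(u)}\Big)^{\frac{n+1}2}.$$
Taking $\xi=0$ gives the claim for $d_t$, and clearly $\Delta_t\ge d_t$. Now let $\gamma(u)<\gamma'<\infty$. As $w$ is convex, the convergence is uniform on the compact set $\{(\xi,\tau):T=\gamma',\ \tau\ge0\}$. So for small $t$ this set misses $K[t]$. But it meets every segment from $(0,0)$ to a point with $\tau\ge\gamma'$. Since $K[t]$ is convex, $\Delta_t(u)\le\gamma't^\alpha$.
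\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(x_i)$ be a finite independent family in $K[t]$, possibly empty, and let $A=\bigcup A(x_i)$. If $u\notin A$ is regular and $0<d<d_t(u)$, then $z(u)+du$ lies in $K[t]$ and in none of the sets $[x_i,K]$. It is the only point of $\partial(K+dB_2^n)$ with normal $u$, and $S_{K+dB_2^n}\ge S^+$. Integrating over $d$ by the coarea formula, we get
\begin{equation}\label{lower}
|K[t]\setminus K|\ge\sum_iv(x_i)+\int_{\Sp\setminus A}d_t\,dS^+ .
\end{equation}
For the empty family, Lemma \ref{point} and Fatou's lemma give $\liminf t^{-\alpha}|K[t]\setminus K|\ge c_nI$. This settles the case $I=\infty$.

\medskip\noindent
(i) $\Rightarrow$ (ii). By (i), $w>0$ outside $K$. Use (\ref{lower}) with $t=\max_iw(x_i)$:
$$t^{-\alpha}\sum_iv(x_i)\le\Big[t^{-\alpha}|K[t]\setminus K|-\int\min(t^{-\alpha}d_t,\gamma)\,dS^+\Big]+c_nI(A).$$
The bracket depends only on $t$ and tends to $0$ with $t$. The last term is small when $S^+(A)$ is small.

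\medskip\noindent
(ii) $\Rightarrow$ (i). First, $S^+(A(x))\to0$ as $\operatorname{dist}(x,K)\to0$. Indeed, if $x_j\to z\in\partial K$, then $\limsup A(x_j)$ lies in the normal cone at $z$. This cone is $S^+$-null, since its boundary is $\omega$-null and $h_K$ is linear in its interior. If $w(x)=0$ for some $x\notin K$, then (ii) would fail for a single point of $[x,K]\setminus K$ close to $K$. So $w>0$ outside $K$, and $K[t]\to K$ in the Hausdorff metric. Fix $r,R>0$ with $rB_2^n\subset K[t]\subset RB_2^n$ for all small $t$.

Take $\delta$ from (ii) for $\eps=1$. For small $t$, every $x\in K[t]$ has $S^+(A(x))<\delta/2$. A finite independent family in $K[t]$ then splits into at most $1+2S(\Sp)/\delta$ families to which (ii) applies. Corollary \ref{capbody} yields a constant $C_0$ with
\begin{equation}\label{apriori}
|K[t]\setminus K|\le C_0t^\alpha\qquad\text{for small }t.
\end{equation}
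In particular $I<\infty$.

Now fix $0<\eta<1$, let $N$ be as in Lemma \ref{cover}, and take $\delta$ from (ii) for $\eps=\eta/N$. Choose $m>0$ and a compact set $F$ of regular directions such that $S=S^+$ on $F$, $\gamma<m$ on $F$, and $S^+(\Sp\setminus F)<\delta$. Put $m'=C_1mR/r$ and choose an open set $O\supset F$ with $S(O\setminus F)\le\eta/m'$. Let
$$W_t=(\Sp\setminus O)\cup\{\Delta_t>m't^\alpha\}.$$
By Lemma \ref{point} and bounded convergence on $F$,
\begin{equation}\label{good}
\limsup_{t\to0}\,t^{-\alpha}\int_{\Sp\setminus W_t}\Delta_t\,dS\le c_nI+\eta .
\end{equation}
Apply Lemma \ref{cover} to $P=K[t]$. Let $A_t$ be the union of those $A(x_i)$ for which $U_i$ meets $W_t$. We claim that a given $u\in F$ lies outside $A_t$ for all small $t$.

The point $z(u)$ is the only point of $K$ with normal $u$. Since the Hessian is positive definite, $u$ is the only unit normal at $z(u)$. So, as $t\to0$, the points $x\in K[t]$ with $u\in A(x)$ converge to $z(u)$, and their sets $A(x)$ shrink to $u$. Thus, for small $t$, $u\in A(x_i)$ implies $U_i\subset O$. By (d) and Lemma \ref{point} it also implies $\Delta_t\le m't^\alpha$ on $U_i$. This proves the claim.

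By bounded convergence, $S^+(A_t)<\delta$ for small $t$. Hence (ii) applies within each of the $N$ independent families to the points with $U_i\cap W_t\ne\emptyset$. By (a), (c) and (\ref{apriori}),
$$\int_{W_t}\Delta_t\,dS\le\eta|K[t]\setminus K|+C_1\sum_{U_i\cap W_t\ne\emptyset}v(x_i)\le(C_0+C_1)\,\eta\,t^\alpha .$$
Add this to (\ref{good}) and let $\eta\to0$. By (\ref{mink}), $\limsup t^{-\alpha}|K[t]\setminus K|\le c_nI$.
\end{proof}

\section{Proofs of Theorem \ref{bodies} and Proposition \ref{examples}}

From now on, positive constants $c$ and $C$ may depend on $K$ and $g$. We need a lemma on the flat part of the boundary.

\begin{lemma}\label{flat}
Suppose that $\kappa_K=0$ on a set of positive measure. For small $d>0$ there are independent points $x_i$ with $\ell_{x_i}\le d$, and numbers $0\le b_i\le Cv(x_i)$, such that
$$\sum_ib_i\ge cd,\qquad b_i\,\omega(A(x_i))\le Cd^n,\qquad\sum_i\omega(A(x_i))\to0\ \text{ as }d\to0 .$$
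\end{lemma}

\begin{proof}
Since $S\ne S^+$, there is a compact set $Z\subset\partial K$ of points with a unique normal such that $\mu_K(Z)>0$ and $\omega(N_K(Z))=0$. Let $P$ be the convex hull of $K$ and $\{z+dN_K(z):z\in Z\}$. Then $\Delta=h_P-h_K\le d$, with equality on $N_K(Z)$, so $\int\Delta\,dS\ge d\cdot\mu_K(Z)$. By compactness, $\{\Delta>0\}$ decreases to $N_K(Z)$ as $d\downarrow0$, and it contains $A(x)$ for all $x\in P$. Take the family in (\ref{class}) and use (c) and (e).
\end{proof}

\begin{proof}[Proof of Theorem \ref{bodies}]
Assume (\ref{T}). By Theorem \ref{main} we may suppose that $I<\infty$. H\"older's inequality gives
$$J(x)^{n+3}\le\Big(\int\ell_xg\,d\omega\Big)^2I(A(x))^{n+1}\le w(x)^2I(A(x))^{n+1},$$
so (\ref{F}) follows from Corollary \ref{test}.

Suppose that (\ref{T}) holds and $\kappa_K$ vanishes on a set of positive measure. For the points of Lemma \ref{flat}, H\"older's inequality gives $J(x_i)^{n+3}\le d^2S^+(A(x_i))^{n+2}\omega(A(x_i))$. Hence
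$$b_i^{n+2}\le Cb_iJ(x_i)^{n+3}\le Cd^{n+2}S^+(A(x_i))^{n+2}.$$
Taking roots and summing, we get $c\le S^+(\bigcup A(x_i))\to0$, a contradiction.

Now suppose that (\ref{T}) fails. There are $x_j\notin K$, $j\ge1$, with $\operatorname{dist}(x_j,K)\to0$ and $J(x_j)^{1+\alpha}\le4^{-j}v(x_j)$. The function $g_0=f_K^{(n+2)/(n+3)}$ is integrable, and for it $I=\int g_0\,d\omega<\infty$. If $J(x_j)=0$ for some $j$, then $w(x_j)=0$ for $g=g_0$, and we are done. Otherwise put
$$g_j=\big(2^jJ(x_j)\big)^{1/\alpha}\,g_0\,\ell_{x_j}^{-\frac{n+1}{n+3}}\ \text{ on }A(x_j),\qquad g_j=\infty\ \text{ elsewhere},$$
and let $g=\inf_{j\ge0}g_j$. The integral $I$ formed with $g_j$ equals $2^{-j}$ for $j\ge1$. Since $g\le g_0$ and $g^{-\alpha}\le\sum_jg_j^{-\alpha}$, the function $g$ is integrable and has $I<\infty$. Moreover
$$w(x_j)^\alpha\le\Big(\int_{A(x_j)}\ell_{x_j}g_j\,d\omega\Big)^\alpha=2^jJ(x_j)^{1+\alpha}\le2^{-j}v(x_j)=:t_j^\alpha .$$
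Thus $t_j\to0$, $x_j\in K[t_j]$ and $|K[t_j]\setminus K|\ge v(x_j)=2^jt_j^\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}]
(i) Let $x_j=z_j+\delta_jN_K(z_j)$ with $z_j\in\partial K$ and $\delta_j\downarrow0$. It suffices to bound $v(x_j)^{n+1}/J(x_j)^{n+3}$ along a subsequence. Near $z_j$, write $\partial K$ as the graph of a convex function $\psi_j$ over a ball of fixed radius in the tangent hyperplane. Then $\psi_j(y)\ge c\|y\|^m$, and the $m$-th derivatives of the $\psi_j$ are equicontinuous. A point $z$ visible from $x_j$ satisfies $\ip{z-z_j}{N_K(z)}\le\delta_j$, so it lies in this chart for large $j$.

By John's theorem there are linear maps $T_j$ such that $T_j^{-1}\{\psi_j\le\delta_j\}$ contains a ball of radius $1$ and lies in $2nB_2^{n-1}$. Then $\|T_j\|\le C\delta_j^{1/m}$. Put $\phi_j=\delta_j^{-1}\psi_j\circ T_j$ and $e_j=(1+\phi_j-\ip y{\nabla\phi_j})_+$. A change of variables gives
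$$\frac{v(x_j)^{n+1}}{J(x_j)^{n+3}}=\frac{\big(\frac1n\int e_j\,dy\big)^{n+1}}{\big(\int e_j^{2/(n+3)}(\det\nabla^2\phi_j)^{1/(n+3)}\,dy\big)^{n+3}} .$$
By the bound on $\|T_j\|$, the difference between $\phi_j$ and its Taylor polynomial of degree $m$ at $0$ tends to $0$ in $C^2$ on compact sets. These polynomials are therefore uniformly bounded on balls of radius $1$ inside $2nB_2^{n-1}$. So a subsequence of $\phi_j$ converges, in $C^2$ on compact sets, to a convex polynomial $p\ge0$ with $p(0)=0$ and $p\ge1$ outside $2nB_2^{n-1}$.

The image of $\nabla p$ has interior points, so the polynomial $\det\nabla^2p$ is positive a.e. Hence the denominators stay away from $0$. On each line through $0$, $p$ has degree at least $2$, so $\ip y{\nabla p}-p$ increases to $\infty$ on each ray. By compactness it exceeds $2$ on some sphere about $0$. As $e_j$ is nonincreasing on rays, it vanishes outside this sphere for large $j$. Hence the numerators are bounded.

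\medskip\noindent
(ii) Choose infinitely many disjoint small closed caps of $B_2^n$ and an interior point $x_j$ of the $j$-th cap. Let $D_j$ be the ball of radius $R_j>1$ whose boundary passes through the rim of that cap and which contains the rest of $B_2^n$. Put $K=B_2^n\cap\bigcap_jD_j$. Then $\kappa_K>0$ a.e.\ and $\operatorname{dist}(x_j,K)\to0$. Up to a null set, $x_j$ sees only points of $\partial D_j$, so $v(x_j)$ and $J(x_j)$ do not depend on the other radii. As $R_j\to\infty$, $J(x_j)\to0$, while $v(x_j)$ tends to the volume of the cone with apex $x_j$ over the base of the cap. Choose $R_j$ so that $v(x_j)^{n+1}>jJ(x_j)^{n+3}$. The last assertion follows from Theorem \ref{bodies} and Lemma \ref{reduce}.
\end{proof}

\section{Proof of Theorem \ref{weights}}

\begin{lemma}\label{energy}
If (\ref{RH}) holds on small ellipsoids, then
$$\int\ell_x^{n+2}g^2\,d\omega\le C\,v(x)\,w(x)^2\qquad\text{for all }x\in2K\setminus K.$$
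\end{lemma}

\begin{proof}
Let $\ell(y)=\ip xy-h_K(y)$ on $\R^n$. The convex cone $\Gamma=\{\ell\ge0\}$ is dual to the cone generated by $x-K$. For $y\in\operatorname{int}\Gamma$, let $M(y)$ be the Macbeath region with respect to $\Gamma$. Every $y'\in y+M(y)$ satisfies $h_K(y')\le\ip x{y'}\le2\ip xy$, so $\|y'\|\le C\|y\|$.

The polar $Y=(y-\Gamma)^\circ$ consists of the points $\xi$ of the cone generated by $x-K$ with $\ip\xi y\le1$. Hence $x-\ell(y)Y\subset[x,K]\setminus\operatorname{int}K$. Also $M(y)^\circ\subset Y-Y$. The Rogers--Shephard inequality and the bound $|M(y)||M(y)^\circ|\ge c$, which follows from John's theorem, give the Aleksandrov type estimate
\begin{equation}\label{alex}
\ell(y)^n\le C\,v(x)\,|M(y)| .
\end{equation}

Choose centered ellipsoids $\mathcal E(y)\subset M(y)\subset\sqrt n\,\mathcal E(y)$. Fix $\theta\le\frac12$, independent of $x$ and $y$, such that $y+\theta\mathcal E(y)$ has diameter at most $\rho_0\|y\|$. By homogeneity, (\ref{RH}) applies to this ellipsoid. Let $\theta'=\theta/(6\sqrt n)$, and take a maximal family of points $y_i\in B_2^n\cap\operatorname{int}\Gamma$ for which the sets $y_i+\theta'M(y_i)$ are disjoint. Put $E_i=y_i+\theta\mathcal E(y_i)$.

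By (\ref{mac}), the sets $y_i+3\theta'M(y_i)\subset\frac12E_i$ cover $B_2^n\cap\operatorname{int}\Gamma$. If $y\in E_i$, then, again by (\ref{mac}), $y_i+\theta'M(y_i)$ lies in $y+2M(y)$ and has volume at least $c|M(y)|$. So the $E_i$ have bounded overlap. By concavity, $\frac12\ell(y_i)\le\ell\le\frac32\ell(y_i)$ on $E_i$. Using (\ref{RH}) and then (\ref{alex}), we get
\begin{align*}
\int_{\Gamma\cap B_2^n}\ell^{n+2}g^2&\le C\sum_i\frac{\ell(y_i)^n}{|M(y_i)|}\Big(\int_{E_i}\ell g\Big)^2\\
&\le Cv(x)\Big(\sum_i\int_{E_i}\ell g\Big)^2\le Cv(x)\Big(\int_{\Gamma\cap CB_2^n}\ell g\Big)^2 .
\end{align*}
Polar coordinates finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}(i)]
Let $\kappa_K>0$ a.e. We may assume that $I<\infty$. By H\"older's inequality and Lemma \ref{energy}, for $x\in2K\setminus K$,
\begin{align*}
(nv(x))^{n+2}=\Big(\int\ell_xf_K\,d\omega\Big)^{n+2}&\le I(A(x))^{n+1}\int\ell_x^{n+2}g^2\,d\omega\\
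&\le C\,I(A(x))^{n+1}v(x)\,w(x)^2 .
\end{align*}
So Corollary \ref{test} applies.

Otherwise fix $m>0$ and use Lemma \ref{flat} with $d=mt^\alpha$. By (\ref{RH}), $g^2$ is integrable, and the Cauchy--Schwarz inequality gives
$$\sum_ib_iw(x_i)^2\le d^2\sum_ib_i\,\omega(A(x_i))\int_{A(x_i)}g^2\,d\omega=o(d^{n+2}).$$
Since $t^2=(d/m)^{n+1}$, the $b_i$ with $w(x_i)>t$ have sum $o(d)$. For small $t$, therefore,
$$|K[t]\setminus K|\ge\sum_{w(x_i)\le t}v(x_i)\ge c\,m\,t^\alpha,$$
where $c$ does not depend on $m$. As $m$ is arbitrary, the limit is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}(ii)]
Let $X$ be the set of nonzero functions $s\ge0$ in $L^1(\omega)$ with $\int u\,s(u)\,d\omega(u)=0$ and
$$\|s\|_X=\int|s|\,d\omega+\Big(\int|s|^{\frac{n+2}{n+1}}g^{-\alpha}\,d\omega\Big)^{\frac{n+1}{n+2}}<\infty .$$
It is an open subset of a complete metric space. By Minkowski's theorem, $s\,\omega$ is the surface area measure of a unique convex body $K_s$ with centroid $0$, which depends continuously on $s$. Let $X_m$ be the closed set of those $s$ for which $K_s$ satisfies
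\begin{equation}\label{Xm}
v(x)\le m\,w(x)^\alpha\qquad\text{whenever }\operatorname{dist}(x,K_s)<1/m .
\end{equation}
Each $K_s$ has $I<\infty$, and $v(x)\le|K_s[w(x)]\setminus K_s|$. So the hypothesis gives $X=\bigcup_mX_m$. By Baire's theorem some $X_m$ has interior points.

Smooth positive functions are dense in $X$. To see this, approximate by smooth nonnegative functions, using the integrability of $g^{-\alpha}$, and correct the centroid by adding a small positive affine function. So there is a smooth positive $s_0$ in the interior of $X_m$. By the regularity theorem for the Minkowski problem \cite{CY}, $K_0=K_{s_0}$ is $C^2_+$.

For $u\in\Sp$ and $r>0$ put, integrating over $y\in u^\perp$,
$$\Psi=\int_{\|y\|\le r}g(u+y)^2\,dy,\qquad\Phi=\int_{\|y\|\le4r}g(u+y)\,dy .$$
We claim that, uniformly in $u$ and for all small $r$,
\begin{equation}\label{caps}
r^{n-1}\Psi\le C\Phi^2 .
\end{equation}
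Let $\eps>0$ and define $\rho$ by $\rho^{n-1}=\eps\Psi^{1/(n+2)}$. As $r\to0$ we have $\rho\to0$, since $g^2$ is integrable. We also have $r/\rho\to0$, because by H\"older's inequality
$$r^{n-1}\le C\Psi^{\frac1{n+2}}\Big(\int_{\|y\|\le r}g(u+y)^{-\alpha}\,dy\Big)^{\frac{n+1}{n+2}}.$$
Both limits are uniform in $u$.

Condition (\ref{Xm}) is invariant under translations. Translate $K_0$ so that its boundary point with normal $u$ is $\rho^2u$, and write points as $\xi+\tau u$ with $\xi\in u^\perp$. There is $a\in(0,1)$, depending only on $K_0$, such that for small $\rho$
$$\{\|\xi\|\le a\rho,\ |\tau|\le\rho^2/2\}\subset K_0\subset\{\tau\le\rho^2-a\|\xi\|^2\}.$$
By Brenier's theorem \cite{Br}, two compactly supported absolutely continuous measures of equal mass can be mapped one onto the other by the gradient of a convex function. So there is a convex $\psi$ with $\psi(0)=0$ whose gradient maps Lebesgue measure on $\{\|\xi\|\le2\rho/a\}$ to the measure $\lambda g(u+y)^2dy$ on $\{\|y\|\le r\}$, where $\lambda=C\rho^{n-1}/\Psi$. Extend $\psi$ to an $r$-Lipschitz convex function on $u^\perp$ and let
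$$K=K_0\cap\{\tau\le-\psi(\xi)\}.$$
For $r\le\rho/2$, the new part of the boundary is the graph of $-\psi$ over a set between the balls of radii $a\rho$ and $2\rho/a$. Its normals have the directions $u+\nabla\psi$. For small $r$, its surface area measure thus has density at most $2\lambda g^2$ and is carried by the directions $u+y$, $\|y\|\le r$. The normals of the removed part of $\partial K_0$ lie in a cap whose radius tends to $0$. Therefore $S_K=f_K\,\omega$ and
$$\|f_K-s_0\|_X\le o(1)+C\lambda\big(\Psi+\Psi^{\frac{n+1}{n+2}}\big)\le o(1)+C\eps .$$
Fix $\eps$ so small that $f_K\in X_m$ for all $u$ and all small $r$.

Now test (\ref{Xm}) for $K$ at $x=3ar\rho\,u$. For $\|\xi\|\le a\rho$ we have $\|x\|+\psi-\ip\xi{\nabla\psi}\ge ar\rho$, so $v(x)\ge cr\rho^n$. Also $h_K(u+y)\ge a\rho(\|y\|-r)$. So the connected set $A(x)$ consists of directions $u+y$ with $\|y\|<4r$. As $0\in K$, we have $\ell_x\le\|x\|$, and thus $w(x)\le3r\rho\,\Phi$. Hence
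$$m^{n+1}\ge\frac{v(x)^{n+1}}{w(x)^2}\ge c\,\frac{r^{n-1}\rho^{(n-1)(n+2)}}{\Phi^2}=c\,\eps^{n+2}\,\frac{r^{n-1}\Psi}{\Phi^2},$$
which is (\ref{caps}).

Finally, let $E$ be a ball with center $u\in\Sp$ and small radius $b$. Radial projection maps $\frac12E$ into the cap of radius $0.6\,b$ about $u$. It maps the uniform distribution on $E$ to a density that is at most $Cb^{1-n}$ everywhere and at least $cb^{1-n}$ on the cap of radius $0.8\,b$. Cover the smaller cap by boundedly many caps with centers in it and with $r=b/25$, and add the inequalities (\ref{caps}). This gives (\ref{RH}).

If $n=2$, the same applies to a small ellipse $E$, with $b$ half its width in the direction orthogonal to $u$. Indeed, $E$ is an affine image of the unit disc in such a way that the angle from $u$, divided by $b$, is $C^1$-close to a coordinate function.
\end{proof}

\end{document}
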